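# Onset and topological charge of the supersolid in spin-orbit-coupled Bose gases with a spin-dependent lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supersolid is a condensate that spontaneously forms a crystal. Simulations of trapped clouds have predicted such a phase, with a lattice of meron pairs, for bosons with contact interaction, Rashba spin-orbit coupling and a spin-dependent periodic potential. Here we derive it from the Gross-Pitaevskii functional, with no ansatz for the ground state and with bounds that are uniform in the system size. Translational symmetry is broken for every lattice depth and every repulsive interaction once the spin-orbit strength $\kappa$ satisfies an explicit inequality. For a weak lattice of period $a$ and weak interaction, the crystal appears sharply at $\kappa=\sqrt2\pi\hbar/ma$ and is obtained in closed form. At strong spin-orbit coupling, the wells carry topological charge $\pm m\kappa/\pi\hbar$ per unit length, whatever the depth and interaction. We also show that anisotropic coupling supports a triangular crystal whose superfluid fraction along the wells tends to one.

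## I. Introduction

Whether crystalline order and superfluidity can coexist has been debated for more than fifty years [1–3]. The question was first raised for solid helium, and the clearest positive answers have come from ultracold gases [4].

Spin-orbit (SO) coupling offers a route that needs only contact interactions. It produces a stripe phase [5,6], which has been observed [7] and studied extensively for Raman coupling [8]. In one variant only the spin densities are modulated [9]. Supersolids with topological textures have been predicted when SO coupling is combined with soft-core or dipolar forces [10,11]. Mathematical results are fewer. They include limits of the Raman-coupled functional [12], a one-dimensional model of stripes [13], and symmetry breaking in scalar condensates with nonlocal interaction [14].

The closest work is that of Han, Juzeliūnas, Zhang and Liu [15] (see also Ref. [16]), who placed a Rashba gas in a one-dimensional spin-dependent lattice. By numerical minimization in a trap, they found chains of meron pairs and antimeron pairs, which they interpreted as boundaries between counterpropagating waves. To our knowledge, the evidence for this phase has remained numerical. It was not established that the phase is the global minimum of an extended system, and its onset and range of existence were not known analytically.

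In this paper we prove four results about all global minimizers of that model without the trap. The first is a nonperturbative criterion for symmetry breaking. The second gives the exact threshold and the crystal in a weak lattice. The third fixes the energy and topological charge at strong SO coupling, for arbitrary depth and interaction. The fourth establishes crystalline order together with superfluidity for anisotropic coupling. The proofs are completed in the Appendices.

## II. Supersolid induced by Rashba coupling

We set $\hbar=m=1$ and take the potentials $V_\uparrow=V_0\sin^2(\pi x/a)$ and $V_\downarrow=V_0\cos^2(\pi x/a)$, with $V_0>0$. The SO coupling is $\kappa D$, where
$$D=\lambda\sigma_xp_x+\sigma_yp_y,\qquad \kappa=\kappa_y,\qquad \lambda=\kappa_x/\kappa_y .$$
The gas fills a periodic box $L_x\times L_y$, where $L_x$ is any multiple of $2a$. We write $\langle\cdot\rangle$ for the area average and $\|f\|^2=\langle|f|^2\rangle$. The density, spin density and canonical current are
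$$n=\psi^\dagger\psi,\qquad \mathbf s=\psi^\dagger\boldsymbol\sigma\psi,\qquad \mathbf J=\operatorname{Im}\psi^\dagger\nabla\psi,$$
with $\langle n\rangle=1$. For SU(2)-symmetric interactions, the energy per particle is, up to a constant,
$$e[\psi]=\Big\langle\psi^\dagger\Big(\frac{p^2+\kappa^2}{2}+\kappa D-h\sigma_z\cos Gx\Big)\psi\Big\rangle+\frac g2\|n-1\|^2. \tag{1}$$
Here $G=2\pi/a$, $h=V_0/2$, and $g>0$ is the coupling constant times the mean density.

A ground state is a global minimizer of Eq. (1), and its energy is denoted by $e_0$. Ground states exist and are smooth, by the direct method and elliptic regularity. No constant or error term below depends on $L_x$ or $L_y$ unless this is displayed.

In this section and the next we take $\lambda=1$, so that
$$e=\tfrac12\|\rho\|^2-hZ+\tfrac g2\|n-1\|^2,\qquad \rho=(D+\kappa)\psi,\qquad Z=\langle s_z\cos Gx\rangle. \tag{2}$$
We assume $\kappa>\pi/a$. The lattice then couples the points $(\pm G/2,\pm\delta)$ of the Rashba ring in pairs, where
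$$\cos\varphi=G/2\kappa,\qquad \delta=\kappa\sin\varphi,\qquad 0<\varphi<\pi/2 .$$

Consider two tilted stripes of the type found in Ref. [5],
$$\Sigma_\pm=\begin{pmatrix}e^{\mp i\varphi/2}\cos\theta_\pm\\-ie^{\pm i\varphi/2}\sin\theta_\pm\end{pmatrix},\qquad \theta_\pm=\frac{Gx}{2}\pm\delta y. \tag{3}$$
Both are annihilated by $D+\kappa$. Take $\psi=c_+\Sigma_++c_-\Sigma_-$ with real coefficients, $c_+^2+c_-^2=1$ and $X=c_+c_-\in[0,\frac12]$. Then
$$n=1+2X\cos\varphi\cos2\delta y,\qquad Z=X\cos\varphi .$$
Optimizing $X$ gives $e=-E_c$, where
$$E_c=\frac{h\nu}{2}-\frac{g\nu^2}{4},\qquad \nu=\min\Big(\frac{\pi}{\kappa a},\frac{V_0}{2g}\Big). \tag{4}$$
In a box with $L_y>\pi/\delta$, we replace $\delta$ in $\theta_\pm$ by the nearest allowed wave number. Only the first term of Eq. (2) changes, and $\|\rho\|\le\pi/L_y$. Hence
$$e_0\le-E_c+\pi^2/2L_y^2. \tag{5}$$

A state that is invariant under $y$ translations up to a phase has the form $e^{iky}\Phi(x)$. Appendix A shows that every such state satisfies $e\ge-E_u$, where
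$$E_u=\frac{h^2\cot^2\varphi}{4g}+\frac{h^2b^2}{2},\qquad b=\frac{\kappa+\sqrt{\kappa^2+\delta^2}}{2\delta^2}. \tag{6}$$
It also shows that a stationary state with $y$-independent $n_\uparrow$ and $n_\downarrow$ must have this form. Together with Eq. (5), this gives the following criterion.

**Result 1.** *Suppose $L_y>\pi/\delta$ and*
$$E_c-E_u>\pi^2/2L_y^2. \tag{7}$$
*Then in every ground state at least one of $n_\uparrow,n_\downarrow$ is modulated along $y$. The energy per particle lies below that of every $y$-invariant state by at least the difference of the two sides.*

For fixed $V_0$ and $g$ and large $\kappa$, we have $E_c\simeq\pi V_0/4\kappa a$ and $E_u=O(\kappa^{-2})$. Strong SO coupling therefore breaks the symmetry of a large system **at every depth and every interaction strength**. For $h\le g\cos\varphi$, the condition $E_c>E_u$ reduces to
$$2gb^2<1-\cot^2\varphi,$$
which does not contain $V_0$. It holds at small $g$ whenever $\kappa>\sqrt2\pi/a$. We next show that this threshold is sharp and that the modulation is crystalline.

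To compare a function with a family of patterns in an arbitrarily large box, take a square window of side $\ell$. Minimize the mean-square difference in the window over the family, and average over the position of the window. We call the result $d_\ell^2$, and say that the function *converges locally* to the family if $d_\ell\to0$ for every fixed $\ell$. For wave functions, the difference also includes the derivatives $\partial_x$ and $\kappa^{-1}\partial_y$, and the family consists of the phase rotations and $y$ translations of the stated pattern.

**Result 2.** *Fix $\kappa>\pi/a$ and any ratio $V_0/g$. Let $g\to0$ with $gL_y^2\to\infty$. Every sequence of ground states has the following properties.*

1. *If $\kappa<\sqrt2\pi/a$, the density converges locally to functions of $x$ alone.*
2. *If $\kappa>\sqrt2\pi/a$, then $e_0=-E_c+o(g)$, and the density converges locally to the translates of*
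$$n=1+\nu\cos2\delta y. \tag{8}$$
3. *If $\kappa>\sqrt2\pi/a$ and $h\ge g\cos\varphi$, the wave function converges locally to*
$$\psi_c=\sqrt2\begin{pmatrix}\cos\frac\varphi2\cos\frac{Gx}2\cos\delta y+i\sin\frac\varphi2\sin\frac{Gx}2\sin\delta y\\[3pt] \sin\frac\varphi2\cos\frac{Gx}2\sin\delta y-i\cos\frac\varphi2\sin\frac{Gx}2\cos\delta y\end{pmatrix}. \tag{9}$$

The state $\psi_c$ equals $(\Sigma_++\Sigma_-)/\sqrt2$. The contrast $\nu$ stays finite in the limit, so the density modulation jumps at the threshold. The proof in Appendix B allows arbitrary population of the whole Rashba ring.

## III. Topological spin textures

The texture $\mathbf S=\mathbf s/n$ has the topological charge density
$$q=\frac1{4\pi}\mathbf S\cdot\partial_x\mathbf S\times\partial_y\mathbf S=\frac1{2\pi}\operatorname{curl}\frac{\mathbf J}{n}, \tag{10}$$
where the second form is the Mermin-Ho relation [17].

For the crystal (9), the total density never vanishes. The spin-up component has vortices at $x=0$, $y=(l+\frac12)\pi/\delta$, with $l$ an integer. The spin-down component has antivortices at $x=a/2$ and the same values of $y$. This is the rectangular arrangement seen in Ref. [15]. A direct calculation gives
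$$\frac{J_y}{n}=\frac{\delta\sin\varphi\,\sin Gx}{1+\cos\varphi\cos2\delta y},\qquad \int_0^{\pi/\delta}\frac{J_y}{n}\,dy=\pi\sin Gx .$$
By Eq. (10), one period $\pi/\delta$ of the spin-up well $|x|<a/4$ carries charge exactly $+1$. One period of the spin-down well carries $-1$.

We now remove the restriction to weak lattices and interactions. Define
$$u(x)=\frac h\kappa\cos Gx,\qquad R=D+\kappa-u\sigma_z .$$
Since $\{D,u\sigma_z\}=-\lambda u'\sigma_y$, Eq. (1) can be written exactly, for any $\lambda$, as
$$e=\tfrac12\|R\psi\|^2+\tfrac{1-\lambda^2}{2}\|\partial_x\psi\|^2-\tfrac12\langle u^2n+\lambda u's_y\rangle+\tfrac g2\|n-1\|^2. \tag{11}$$
This is a completion of the square in the manner of Bogomol'nyi [18]. The operator $R-\kappa$ is a Dirac operator with a position-dependent mass, familiar from domain-wall problems [19,20].

Equation (11) shows that the *gradient* of the lattice acts as a field along $\sigma_y$. Spin-momentum locking turns this field into opposite flows on the two slopes of each well, as in the picture of Ref. [15]. The next result shows that every ground state behaves in this way.

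**Result 3.** *Let $\lambda=1$, fix any $V_0,g>0$, and let $\kappa\to\infty$ with $\kappa L_y\in2\pi\mathbb N$. Then*
$$e_0=-\frac{V_0}{\kappa a}+O(\kappa^{-7/5}). \tag{12}$$
*For every ground state and every smooth periodic function $\zeta$ on the box,*
$$\left|\int_{n>1/2}\zeta q\,d\mathbf r-\frac\kappa\pi\sum_l(-1)^l\int\zeta\Big(\frac{la}2,y\Big)dy\right|\le C\|\zeta\|_{C^2}\,\kappa^{9/10}L_xL_y, \tag{13}$$
*where the sum runs over the well centers in the box.*

The charge thus concentrates at the well centers and is spread uniformly along them. Its line density is $+\kappa/\pi$ in spin-up wells and $-\kappa/\pi$ in spin-down wells. Only the region $n>1/2$ is counted, so the charge belongs to smooth spin textures and not to vortices with empty cores.

In the simulations of Ref. [15], $\kappa/\pi$ appears as the value from which the vortex density falls as the lattice deepens. Result 3 shows that it is the leading-order value at every fixed depth. The proof is in Appendix C.

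## IV. Effects of anisotropic coupling and asymmetric interaction

At fixed $\kappa_y$, Ref. [15] found that reducing $\kappa_x$ destroys the supersolid. We show that it returns at stronger coupling for every ratio $0<\lambda<1$. For this purpose we hold $V_0/\kappa$, and hence $u(x)$, fixed.

Let $|\pm\rangle=(1,\pm i)^\top/\sqrt2$ be the eigenvectors of $\sigma_y$. Dropping the first term of Eq. (11) leaves the one-dimensional functional
$$f=\tfrac12\Big\langle(1-\lambda^2)(A'^2+B'^2)-u^2(A^2+B^2)-\lambda u'(A^2-B^2)+g(A^2+B^2-1)^2\Big\rangle. \tag{14}$$
Subject to $\langle A^2+B^2\rangle=1$, it has a unique positive $a$-periodic minimizer $(A,B)$, with value $f_*$. This minimizer defines the crystal
$$\psi_*=Ae^{-i\kappa y}|+\rangle+Be^{i\kappa y}|-\rangle,\qquad n_{\uparrow,\downarrow}=\frac{A^2+B^2}{2}\pm AB\cos2\kappa y. \tag{15}$$
We measure superfluidity by a phase twist [2,21]. Let $e_0(\gamma)$ be the minimum energy under the condition $\psi(x,y+L_y)=e^{i\gamma L_y}\psi(x,y)$.

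**Result 4.** *Fix $0<\lambda<1$ and any positive $g$ and $V_0/\kappa$. Let $\kappa\to\infty$ with $L_y\ge a$ and $\kappa L_y\in2\pi\mathbb N$. Then $0\le e_0-f_*\le C\kappa^{-2}$, and the distance of every ground state from $\psi_*$ obeys*
$$d_\ell\le C\ell/\kappa\qquad\text{for all }\ell\ge a. \tag{16}$$
*For $|\gamma|\le\pi/L_y$,*
$$e_0(\gamma)-e_0(0)=\frac{\gamma^2}{2}+O\Big(\frac{|\gamma|}{\kappa}+\frac1{\kappa^2}\Big). \tag{17}$$

The period along $y$ is $\pi/\kappa$, so Eq. (16) guarantees order over a number of periods proportional to $\kappa^2$. Equation (17) says that the superfluid fraction along $y$, measured at a fixed twist, tends to one.

Appendix D proves these statements. It also shows that $\eta=\ln(A/B)$ has simple zeros at the well centers and no other zeros. The spin-up vortices at $x=0$ therefore sit where $\cos2\kappa y=-1$, and the spin-down antivortices at $x=a/2$ sit where $\cos2\kappa y=+1$. The chains are staggered, so the lattice is triangular. By Eq. (10), the charge of a well per period is $\pm\tanh\eta(-a/4)\ne0$.

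Finally, if $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}\ne g_{\uparrow\downarrow}$, Eq. (2) acquires a term $g_s\|s_z\|^2/2$. Assume $|g_s|<g$ and use $0\le s_z^2\le n^2$.

- For $g_s>0$, the bound (6) still holds, and the trial energy rises by at most $3g_s/4$.
- For $g_s<0$, the bound (5) still holds, and $y$-invariant states satisfy $e\ge-E_u(g-|g_s|)-|g_s|/2$.

In both cases no ground state of the Rashba gas is $y$-invariant, provided $L_y>\pi/\delta$ and
$$E_c(g)-E_u(g-|g_s|)>\tfrac34|g_s|+\pi^2/2L_y^2. \tag{18}$$

## V. Discussion

The criterion (7) applies at moderate parameters. Let $E_r=\pi^2/2a^2$, and take $\kappa=4\pi/a$, $V_0=6E_r$ and $g=4E_r$. Equations (4) and (6) give $E_c\approx0.313E_r$ and $E_u\approx0.266E_r$. In a large box this margin tolerates an asymmetry $|g_s|=0.01g$. The weak-lattice crystal could be identified from its four momentum peaks at $(\pm\pi/a,\pm\delta)$, or from the period $\pi/\delta$ and contrast $\nu$ of its fringes.

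The results have three limitations.

- They concern Gross-Pitaevskii theory, in which condensation is assumed. The phase stiffness is derived only for anisotropic coupling.
- Results 2 and 4 prove order over a diverging number of periods, not exact periodicity of an infinite system at finite parameters. Result 3 fixes the charge density but not the spacing of individual meron pairs.
- Condition (7) is only sufficient. It does not cover the point $V_0=40E_r$, $\kappa=4\pi/a$ simulated in Ref. [15].

In summary, we have shown that a Rashba gas with SU(2)-symmetric contact repulsion in a spin-dependent lattice breaks translational symmetry at strong SO coupling, for every depth and interaction strength. We have obtained its leading energy and topological charge, its exact onset in a weak lattice, and its rectangular and triangular crystals in two controlled limits.

## APPENDIX A: BOUNDING THE TRANSLATION-INVARIANT STATES

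For $\lambda=1$, the Pauli algebra gives identities of Gordon's type [22]:
$$\begin{aligned}
\operatorname{Re}\psi^\dagger\sigma_x\rho&=J_x+\kappa s_x+\tfrac12\partial_ys_z,\\
\operatorname{Re}\psi^\dagger\sigma_y\rho&=J_y+\kappa s_y-\tfrac12\partial_xs_z,\\
\operatorname{Re}\psi^\dagger\sigma_z\rho&=\kappa s_z+\tfrac12(\partial_xs_y-\partial_ys_x).
\end{aligned} \tag{A1}$$
For $\psi=e^{iky}\Phi(x)$ we also have $J_y=kn$ and $\operatorname{Im}\psi^\dagger\sigma_x\rho=ks_z-\frac12\partial_xn$. Put $Y=\langle s_y\sin Gx\rangle$ and $N=\langle n\sin Gx\rangle$. Integration by parts yields
$$\begin{aligned}
I_1&\equiv\langle\cos Gx\,\operatorname{Re}\psi^\dagger\sigma_z\rho\rangle=\kappa Z+\tfrac G2Y,\\
I_2&\equiv\langle\sin Gx\,\operatorname{Re}\psi^\dagger\sigma_y\rho\rangle=kN+\kappa Y+\tfrac G2Z,\\
I_3&\equiv\langle\cos Gx\,\operatorname{Im}\psi^\dagger\sigma_x\rho\rangle=kZ-\tfrac G2N.
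\end{aligned}$$
Eliminating $Y$, we find
$$(\delta^2+k^2)Z=GkN+\big(\kappa I_1-\tfrac G2I_2\big)+kI_3 .$$
The matrix $\kappa\sigma_z\cos Gx-\frac G2\sigma_y\sin Gx$ has norm at most $\kappa$. The last two terms are therefore bounded together by $(\kappa+|k|)\|\rho\|$. Moreover,
$$|N|\le\frac{\|n-1\|}{\sqrt2},\qquad \max_k\frac{G|k|}{\delta^2+k^2}=\cot\varphi,\qquad \max_k\frac{\kappa+|k|}{\delta^2+k^2}=b .$$
Hence
$$|Z|\le\frac{\cot\varphi}{\sqrt2}\|n-1\|+b\|\rho\| .$$
Inserting this in Eq. (2) and minimizing over the two norms gives $e\ge-E_u$.

Now let $\psi$ solve
$$\big(p^2/2+\kappa D-h\sigma_z\cos Gx+gn\big)\psi=\mu\psi,$$
with $n_\uparrow$ and $n_\downarrow$ independent of $y$. Each harmonic $e^{iky}\Phi_k(x)$ then solves the same linear equation. Only finitely many are nonzero, because the operator exceeds $\mu$ for large $|k|$. A trigonometric polynomial of constant modulus has at most one term. So at each $x$, each spin component contains at most one harmonic.

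Suppose that two harmonics $\Phi_k$ and $\Phi_{k'}$ are present. Neither vanishes on an interval, by uniqueness for linear differential equations. After relabeling, there is thus an interval on which $\Phi_k=(F_1,0)^\top$ and $\Phi_{k'}=(0,F_2)^\top$, with $F_1F_2\ne0$.

The equations for the empty components give $F_1'=kF_1$ and $F_2'=-k'F_2$, so $p^2$ annihilates both harmonics there. The remaining equations read $gn\mp h\cos Gx=\mu$. They force $\cos Gx=0$ on an interval, which is impossible. Only one harmonic is present, and Result 1 follows.

## APPENDIX B: SOLVING THE WEAK-LATTICE LIMIT

We use slowly varying envelopes, as in the theory of pattern formation [23], and control the remainder. Equations (2) and (5), with $|Z|\le1$, give $\|\rho\|^2=O(g)$ and $\|n-1\|=O(1)$.

The lower-helicity spinor at polar angle $\alpha$ is $\chi_\alpha=(e^{-i\alpha/2},-e^{i\alpha/2})^\top/\sqrt2$, and
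$$\chi_\alpha^\dagger\chi_\beta=\cos\frac{\alpha-\beta}2,\qquad \chi_\alpha^\dagger\sigma_z\chi_\beta=i\sin\frac{\alpha-\beta}2 .$$
Let $\mathbf k_1,\dots,\mathbf k_4$ be the ring points at angles $\alpha_j=\varphi,\ \pi-\varphi,\ \pi+\varphi,\ 2\pi-\varphi$. Define
$$\mathbf K_1=G\hat{\mathbf x}=\mathbf k_1-\mathbf k_2=\mathbf k_4-\mathbf k_3,\qquad \mathbf K_2=2\delta\hat{\mathbf y}=\mathbf k_1-\mathbf k_4=\mathbf k_2-\mathbf k_3 .$$

*Isolating four waves.* The ring and its translate by $\mathbf K_i$ cross transversally. There is therefore a constant $\Lambda>1$ with the following property for small $r$. If $\mathbf p$ and $\mathbf p'$ lie within $r$ of the ring and $|\mathbf p-\mathbf p'-\mathbf K_i|\le4r$, then each lies within $\Lambda r$ of the set $\{\mathbf k_j\}$.

Consider the radii $r=g^{1/4}\Lambda^l\le g^{1/8}$, with $l=0,1,\dots$. The shells $r<\operatorname{dist}(\mathbf p,\{\mathbf k_j\})\le\Lambda r$ are disjoint, and their number diverges. We choose one that carries weight $o(1)$ in $\psi$. Modes of upper helicity, or farther than $r$ from the ring, carry weight at most $\|\rho\|^2/r^2=o(1)$. Within $r$ of $\mathbf k_j$, replacing the spinor by $\chi_{\alpha_j}$ causes an error $O(r)$. Thus, in $L^2$,
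$$\psi=\sum_{j=1}^4a_j(\mathbf r)e^{i\mathbf k_j\cdot\mathbf r}\chi_{\alpha_j}+\psi_{\rm out}+o(1). \tag{B1}$$
The envelopes $a_j$ contain only wave numbers up to $r$. The modes of $\psi_{\rm out}$ lie within $r$ of the ring and farther than $\Lambda r$ from every $\mathbf k_j$. Also $\sum_j\|a_j\|^2+\|\psi_{\rm out}\|^2\le1$.

Fix a smooth radial function $0\le M\le1$ that equals one for $|\mathbf p|\le2$ and zero for $|\mathbf p|\ge4$. Let $n_i$ be $n$ filtered by the Fourier multiplier $M((\mathbf p-\mathbf K_i)/r)$. These filters are bounded on $L^1$, uniformly in $r$ and in the box. By the choice of $\Lambda$, they remove every product that contains $\psi_{\rm out}$. Hence, in $L^1$,
$$\begin{aligned}
n_1&=\sin\varphi\,P_1e^{iGx}+o(1),& P_1&=a_2^*a_1+a_3^*a_4,\\
n_2&=\cos\varphi\,P_2e^{2i\delta y}+o(1),& P_2&=a_3^*a_2-a_4^*a_1.
\end{aligned}$$
In the same way,
$$Z=\cos\varphi\operatorname{Re}\langle\xi\rangle+o(1),\qquad \xi=i(a_2^*a_1-a_3^*a_4).$$

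*Lower bound.* Expanding the squares verifies the pointwise identity
$$|P_1|^2+|P_2|^2=|\xi|^2+|a_3^*a_2+a_4^*a_1|^2. \tag{B2}$$
Any gain in lattice energy therefore forces a density modulation along $x$ or along $y$. Put
$$X=\langle|\xi|\rangle\le\tfrac12,\qquad U=\Big(\frac{|n_1|^2}{\sin^2\varphi}+\frac{|n_2|^2}{\cos^2\varphi}\Big)^{1/2},\qquad t=\min(\sin\varphi,\cos\varphi).$$
Equation (B2) gives $\langle U\rangle\ge X-o(1)$, and so $\|U\|^2\ge X^2+\|U-X\|^2-o(1)$.

Let $\Delta=n-1-2\operatorname{Re}(n_1+n_2)$. Parseval's identity and $1-M^2\ge(1-M)^2$ give
$$\|n-1\|^2\ge2\|n_1\|^2+2\|n_2\|^2+\|\Delta\|^2 .$$
Substituting these bounds in Eq. (2), we obtain
$$\begin{aligned}
\frac{e_0}{g}\ge{}&\Big[t^2X^2-\frac hgX\cos\varphi\Big]+\frac hg\cos\varphi\,\big(X-\operatorname{Re}\langle\xi\rangle\big)+t^2\|U-X\|^2\\
&+\Big(1-\frac{t^2}{\sin^2\varphi}\Big)\|n_1\|^2+\Big(1-\frac{t^2}{\cos^2\varphi}\Big)\|n_2\|^2+\tfrac12\|\Delta\|^2-o(1).
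\end{aligned} \tag{B3}$$

*Equality.* The minimum of the square bracket over $0\le X\le\frac12$ is attained by a trial state, up to $\pi^2/2gL_y^2=o(1)$. For $t=\cos\varphi$ we use the state built from Eq. (3). For $t=\sin\varphi$ we use constant $a_1,a_2$ with $\xi=X$ and $a_3=a_4=0$. Hence $X$ tends to the unique minimizer of the bracket, and each remaining nonnegative term in Eq. (B3) tends to zero.

The envelopes $a_j$ and $n_ie^{-i\mathbf K_i\cdot\mathbf r}$ have gradients of norm $O(r)$. By the Poincaré inequality they converge locally to constants.

If $\kappa<\sqrt2\pi/a$, then $t=\sin\varphi<\cos\varphi$, so $n_2\to0$ and $\Delta\to0$. This proves part 1. If $\kappa>\sqrt2\pi/a$, then $n_1\to0$, $\Delta\to0$ and $|n_2|\to\nu/2$ in $L^2$. This proves part 2.

If in addition $h\ge g\cos\varphi$, then $\operatorname{Re}\langle\xi\rangle\to\frac12$. The identity
$$\sum_j|a_j|^2-2\operatorname{Re}\xi=|a_2-ia_1|^2+|a_3+ia_4|^2$$
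now gives $\psi_{\rm out}\to0$, $a_2-ia_1\to0$ and $a_3+ia_4\to0$ in $L^2$. The limits $P_1\to0$ and $|P_2|\to\frac12$ become $|a_1|^2-|a_4|^2\to0$ and $2|a_1a_4|\to\frac12$ in $L^1$. Thus $|a_j|\to\frac12$ in $L^2$.

Only the phases of $a_1$ and $a_4$ remain free. They generate the phase rotations and $y$ translations of $\psi_c$, whose amplitudes are $(1,i,i,-1)/2$. The derivatives also converge, because $\|\nabla F\|\le\|(D+\kappa)F\|+\kappa\|F\|$ applies to the difference $F$ between $\psi$ and the sum in Eq. (B1). This proves part 3.

## APPENDIX C: COUNTING THE TOPOLOGICAL CHARGE

*Trial states.* Write $\psi=\psi_+|+\rangle+\psi_-|-\rangle$ and $T=\lambda\partial_x-u$. In this basis,
$$R=\begin{pmatrix}\kappa+p_y&T^\dagger\\T&\kappa-p_y\end{pmatrix}. \tag{C1}$$
For smooth real periodic functions $A(x)$ and $B(x)$, set
$$\psi_+=Ae^{-i\kappa y}-\frac{T^\dagger B}{2\kappa}e^{i\kappa y},\qquad \psi_-=Be^{i\kappa y}-\frac{TA}{2\kappa}e^{-i\kappa y}. \tag{C2}$$
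The terms of order one in $R\psi$ cancel, leaving
$$\|R\psi\|^2=\frac{\|T^\dagger TA\|^2+\|TT^\dagger B\|^2}{4\kappa^2}. \tag{C3}$$

*Energy.* Let $\lambda=1$ and fix $V_0$, so that $u$ and its derivatives are $O(\kappa^{-1})$. Define the misaligned density $n_w$ to be $|\psi_-|^2$ where $u'>0$ and $|\psi_+|^2$ where $u'<0$. Then $s_y=(n-2n_w)\operatorname{sgn}u'$. Since $\frac12\langle|u'|\rangle=V_0/\kappa a$, Eq. (11) becomes
$$e+\frac{V_0}{\kappa a}=\tfrac12\|R\psi\|^2+\langle|u'|n_w\rangle+\tfrac g2\|n-1\|^2-\tfrac12\big\langle|u'|(n-1)+u^2n\big\rangle. \tag{C4}$$
The last term is at most $\frac g4\|n-1\|^2+C\kappa^{-2}$ in absolute value.

In Eq. (C2) take $A=\cos\vartheta$ and $B=\sin\vartheta$. Let $\vartheta=0$ where $u'>0$ and $\vartheta=\pi/2$ where $u'<0$, except in layers of width $w$ around the zeros of $u'$. In the layers interpolate smoothly, with $|\vartheta'|\le C/w$ and $|\vartheta''|\le C/w^2$. There $|u'|\le Cw/\kappa$. For $\kappa^{-1}\ll w\ll a$ we obtain
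$$\|R\psi\|^2\le\frac{C}{\kappa^2w^3},\qquad \langle|u'|n_w\rangle\le\frac{Cw^2}{\kappa}+\frac{C}{\kappa^3w^2},\qquad |n-1|\le\frac{C}{\kappa w}.$$
These bounds survive normalization. The choice $w\propto\kappa^{-1/5}$ makes the right side of Eq. (C4) of order $\kappa^{-7/5}$. The same right side is at least $-C\kappa^{-2}$ for every state, which proves Eq. (12).

It also follows that every ground state satisfies
$$\|\rho\|^2+\langle|u'|n_w\rangle+\|n-1\|^2\le C\kappa^{-7/5}, \tag{C5}$$
where we used $\|\rho\|\le\|R\psi\|+h/\kappa$. Splitting the box at $|\sin Gx|=\kappa^{-1/5}$ gives $\langle n_w\rangle\le C\kappa^{-1/5}$. Since $|s_x|\le2\sqrt{nn_w}$,
$$\langle|s_x|\rangle+\langle|s_y-\operatorname{sgn}u'|\rangle\le C\kappa^{-1/10}. \tag{C6}$$

*The low-density region.* Let $\mathbb 1_H$ be the indicator function of $H=\{n\le\frac12\}$, so that $\langle\mathbb 1_H\rangle\le4\|n-1\|^2$. Split $\psi=\psi_<+\psi_>$, where $\psi_<=M(\mathbf p/\kappa)\psi$ and $M$ is the cutoff of Appendix B.

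The modes of $\psi_>$ have $|\mathbf p|\ge2\kappa$, so $\|\nabla\psi_>\|\le2\|\rho\|$. The function $\nabla\psi_<$ is the convolution of $\psi$ with a kernel of $L^1$ norm at most $C\kappa$. The Cauchy-Schwarz inequality gives $|\nabla\psi_<|^2\le C\kappa^2\,\omega*n$, where $\omega$ is a probability density. Therefore
$$\langle\mathbb 1_H|\nabla\psi|^2\rangle\le C\kappa^2\Big(\langle\mathbb 1_H\rangle+\langle\mathbb 1_H\rangle^{1/2}\|n-1\|\Big)+C\|\rho\|^2\le C\kappa^{3/5}. \tag{C7}$$

*Charge.* Define the Lipschitz field $\mathbf v=\mathbf J/\max(n,\frac12)$. Outside $H$ we have $\operatorname{curl}\mathbf v=2\pi q$. Almost everywhere on $H$ we have $|\operatorname{curl}\mathbf v|\le2|\nabla\psi|^2$. Normalize $\|\zeta\|_{C^2}=1$. Equation (C7) and integration by parts give
$$2\pi\langle(1-\mathbb 1_H)\zeta q\rangle=\langle v_x\partial_y\zeta-v_y\partial_x\zeta\rangle+O(\kappa^{3/5}).$$
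We now make three replacements on the right side.

1. Replace $\mathbf v$ by $\mathbf J$. Since $|\mathbf v-\mathbf J|\le\sqrt2\,|n-1|\,|\nabla\psi|$ and $\|\nabla\psi\|\le\kappa+\|\rho\|$, the error is $O(\kappa^{3/10})$.
2. Replace $\mathbf J$ by $-\kappa(s_x,s_y)$, using Eq. (A1). The derivatives of $s_z$ are moved onto $\zeta$, and the error is $O(1)$.
3. Replace $(s_x,s_y)$ by $(0,\operatorname{sgn}u')$. By Eq. (C6), the error is $O(\kappa^{9/10})$.

What remains is $\kappa\langle\operatorname{sgn}(u')\,\partial_x\zeta\rangle$. The function $\operatorname{sgn}u'$ jumps by $-2(-1)^l$ at $x=la/2$, so a final integration by parts gives Eq. (13).

## APPENDIX D: DERIVING THE ANISOTROPIC CRYSTAL

*The reduced problem.* Put $\epsilon=1-\lambda^2$. Minimize Eq. (14) first among pairs with $B(x)=A(-x)$ and $A\ge0$. A minimizer exists by the direct method. With $n_*=A^2+B^2$, it satisfies $\mathcal H_+A=\mu A$ and $\mathcal H_-B=\mu B$, where
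$$\mathcal H_\pm=-\tfrac\epsilon2\partial_x^2-\tfrac12u^2\mp\tfrac\lambda2u'+g(n_*-1).$$
The functions $A$ and $B$ are smooth. They are strictly positive, since a nonnegative solution with a zero would vanish identically.

Following the substitution of Ref. [24], write $\psi_+=A\alpha$ and $\psi_-=B\beta$. Expanding the interaction around $n_*$ and integrating by parts turns Eq. (11) into the exact identity
$$e-f_*=\tfrac12\|R\psi\|^2+\tfrac\epsilon2\big(\|A\partial_x\alpha\|^2+\|B\partial_x\beta\|^2\big)+\tfrac g2\|n-n_*\|^2. \tag{D1}$$
The equations for $A$ and $B$ also imply
$$\tfrac\epsilon2(AB\eta')'=-\lambda u'AB. \tag{D2}$$
So $\eta$ is not constant, and $A^2$ and $B^2$ are linearly independent. Equation (D1) without its first term then shows that $(A,B)$ is the unique positive minimizer of Eq. (14) among all pairs.

Uniqueness gives $B(x)=A(x+a/2)$. Hence $\eta$ is odd, $\eta(x+a/2)=-\eta(x)$, and $\eta'(\pm a/4)=0$. By Eq. (D2), $AB\eta'$ increases strictly on $(0,a/2)$. Thus $\eta'<0$ for $|x|<a/4$, and the zeros of $\eta$ are as stated in Sec. IV.

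*Crystalline order.* Insert this pair $(A,B)$ in Eq. (C2) and normalize. Every term in Eq. (D1) is then $O(\kappa^{-2})$, so $0\le e_0-f_*\le C\kappa^{-2}$.

For a ground state, $R\psi$, $\partial_x\alpha$, $\partial_x\beta$ and $n-n_*$ are consequently $O(\kappa^{-1})$ in norm. Put $b_1=T^\dagger B/A$ and $b_2=TA/B$. Equation (C1) gives, in norm,
$$(\kappa+p_y)\alpha+b_1\beta=O(\kappa^{-1}),\qquad (\kappa-p_y)\beta+b_2\alpha=O(\kappa^{-1}). \tag{D3}$$
Define
$$\hat\alpha=e^{i\kappa y}\Big(\alpha+\frac{b_1\beta}{2\kappa}\Big),\qquad \hat\beta=e^{-i\kappa y}\Big(\beta+\frac{b_2\alpha}{2\kappa}\Big).$$
Then
$$e^{-i\kappa y}p_y\hat\alpha=(\kappa+p_y)\alpha+b_1\beta-\frac{b_1}{2\kappa}(\kappa-p_y)\beta=O(\kappa^{-1}),$$
and $\partial_x\hat\alpha=O(\kappa^{-1})$. The same bounds hold for $\hat\beta$.

Let $\alpha_W$ and $\beta_W$ be the means of $\hat\alpha$ and $\hat\beta$ over a window $W$ of side $\ell\ge a$. By the Poincaré inequality, $\psi$ differs from
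$$\psi_W=\alpha_WAe^{-i\kappa y}|+\rangle+\beta_WBe^{i\kappa y}|-\rangle$$
by $O(\ell/\kappa)$ in the window-averaged norm. The bounds on $\partial_x\alpha$ and $\partial_x\beta$, together with Eq. (D3), extend this estimate to the derivatives $\partial_x$ and $\kappa^{-1}\partial_y$.

It remains to fix the moduli $z_1=|\alpha_W|$ and $z_2=|\beta_W|$. Since $\|\sqrt n-\sqrt{n_*}\|=O(\kappa^{-1})$, the difference $|\psi_W|-\sqrt{n_*}$ is also $O(\ell/\kappa)$. By the linear independence of $A^2$ and $B^2$, its mean square over $W$ is at least
$$c\,\frac{(z_1^2-1)^2+(z_2^2-1)^2}{1+z_1^2+z_2^2}\ge c'\big[(z_1-1)^2+(z_2-1)^2\big],$$
with $c,c'>0$. We may therefore replace $\alpha_W$ and $\beta_W$ by numbers of unit modulus, at a cost $O(\ell/\kappa)$. The resulting state is a phase rotation and $y$ translation of $\psi_*$, which proves Eq. (16).

*Superfluidity.* Multiplying the trial state by $e^{i\gamma y}$ replaces $R$ by $R+\gamma\sigma_y$ and leaves the other terms of Eq. (D1) unchanged. Hence
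$$e_0(\gamma)\le f_*+\gamma^2/2+C\big(|\gamma|/\kappa+\kappa^{-2}\big).$$

For the lower bound, Eq. (C1) gives $(R-\kappa)^2=p_y^2+\mathcal M$. Here $\mathcal M=\operatorname{diag}(T^\dagger T,TT^\dagger)$ is nonnegative and commutes with $p_y$. It follows that
$$R^2\ge\Big(\sqrt{p_y^2+\mathcal M}-\kappa\Big)^2 .$$
Under the twisted boundary condition, every eigenvalue $k$ of $p_y$ satisfies $\big||k|-\kappa\big|\ge|\gamma|$, and $|\gamma|\le\kappa/2$. For any $E\ge0$ we then have
$$\big(\sqrt{k^2+E}-\kappa\big)^2\ge\gamma^2-2|\gamma|E/\kappa .$$
This is immediate for $|k|\ge\kappa+|\gamma|$. For $|k|\le\kappa-|\gamma|$ it follows from $\sqrt{k^2+E}\le\kappa-|\gamma|+E/\kappa$.

For a twisted minimizer, the upper bound and Eq. (D1) show that $\langle\psi^\dagger\mathcal M\psi\rangle=\|T\psi_+\|^2+\|T^\dagger\psi_-\|^2$ is bounded. Therefore
$$e_0(\gamma)\ge f_*+\gamma^2/2-C|\gamma|/\kappa ,$$
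and Eq. (17) follows.
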